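\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]{\noindent\emph{#1.}\ }{\hfill$\Box$\vspace{1em}}
\newcommand{\case}[1]{\medskip\noindent\emph{$\bullet$ #1}\ }

\title{Toroidal Schnyder woods: a short proof of existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gon\c{c}alves and L\'ev\^eque proved that the toroidal graphs having a Schnyder wood are exactly the essentially 3-connected toroidal maps. The hard part is the global requirement that monochromatic cycles of different colors meet, which they obtain by a long case analysis. We give a short, self-contained proof of the full theorem. It rests on one lemma: a diagonal can be inserted in any face, at the cost of moving at most two arcs, so that cycles of different colors still cross. Duality and an ear argument in the style of Barnette and Gr\"unbaum do the rest.
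\end{abstract}

\section{Introduction}

Let $G$ be a finite graph embedded on the oriented torus, possibly with loops and multiple edges. Its lift to the plane is the \emph{universal cover} $G^\infty$. We call $G$ a \emph{toroidal graph} if $G^\infty$ is simple, and \emph{essentially 3-connected} if moreover $G^\infty$ is 3-connected. We call $G$ a \emph{map} if all its faces are open disks, and a \emph{toroidal map} if it is both a map and a toroidal graph. A map with $n$ vertices, $m$ edges and $f$ faces satisfies $m=n+f$. A face of a map is regarded as a polygon, whose sides and corners may be identified on the torus. The corners are also called \emph{angles}.

Schnyder~\cite{Sch89} introduced his woods for planar triangulations, and they were extended to 3-connected planar maps in~\cite{Fel01,Mil02}. The toroidal version below is due to Gon\c{c}alves and L\'ev\^eque~\cite{GL}. Colors are taken modulo $3$. For two half-edges $e,e'$ at a vertex, $[e,e']$ is the counterclockwise sector from $e$ to $e'$, both included.

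\begin{definition}[Schnyder wood]
Let each edge of $G$ carry either one colored arc, or two opposite arcs of distinct colors. An \emph{$i$-arc} is an arc of color $i$, and an \emph{$i$-cycle} is a directed cycle of $i$-arcs. The arcs form a \emph{Schnyder wood} if:
\begin{itemize}
\item[(T1)] Each vertex $v$ is the tail of exactly one $i$-arc $e_i(v)$ for each $i$. The arcs $e_0(v),e_1(v),e_2(v)$ are in counterclockwise order, and the $i$-arcs with head $v$ arrive in $[e_{i+1}(v),e_{i-1}(v)]$.
\item[(T2)] For $i\neq j$, each $i$-cycle shares a vertex with some $j$-cycle.
\end{itemize}
\end{definition}

We give a new proof of the main theorem of~\cite{GL}.

\begin{theorem}[\cite{GL}]\label{th:main}
A toroidal graph has a Schnyder wood if and only if it is an essentially 3-connected toroidal map.
\end{theorem}

The proof also yields the sharper form of this result. A Schnyder wood is \emph{crossing} (of Type~1 in~\cite{GL}) if cycles of different colors are never homotopic, even after reversing one of them. For $k\geq1$, the \emph{basic map} $B_k$ is the quotient of the square grid by the translations $(k,0)$ and $(0,1)$. It consists of a horizontal cycle of length $k$ and $k$ vertical loops.

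\begin{theorem}[\cite{GL}]\label{th:crossing}
A toroidal graph has a crossing Schnyder wood if and only if it is an essentially 3-connected toroidal map that is not basic.
\end{theorem}

The original proof contracts edges one at a time, and then shows that each contraction can be undone without losing (T2). This step involves 24 local configurations. In the arXiv version of~\cite{GL}, five of them are treated, two of these with eight subcases each, and the other nineteen are stated to be similar. A separate study of the angle map is needed to find an edge to contract. L\'ev\^eque's habilitation~\cite{Lev} follows the same route.

Other existence proofs are known for weaker statements. The one of Gon\c{c}alves, Knauer and L\'ev\^eque~\cite{GKL} is written for triangulations and does not give (T2). Castelli Aleardi, Fusy, Ko and Puscasu~\cite{CFKP} compute crossing woods in linear time, but only for simple triangulations. We know of no proof of Theorem~\ref{th:main} in full other than the one by contraction.

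Our proof is also inductive, but crossing is at risk in only one situation: a new edge joins two corners of a face that have different labels. There we write down two extensions of the wood and show that one of them is crossing. Every other step leaves the homotopy classes of the cycles visibly unchanged, or reduces to edge insertion by duality. We never have to check that an intermediate map is essentially 3-connected.

Several ingredients are borrowed, although we prove all that we need. Angle labelings and their duality come from Felsner~\cite{Fel01,Fel03}, and were carried to surfaces in~\cite{GL,GKL}. Moving one arc of a bi-oriented edge onto a new edge is the \emph{split} of Bonichon, Felsner and Mosbah~\cite{BFM}. The idea of trying several local extensions, and excluding their simultaneous failure by homotopy, is already in~\cite{GL}. The growth of a subdivision by paths is due to Barnette and Gr\"unbaum~\cite{BG}; see also Schmidt~\cite{Schm}. What is new is the reduction to edge insertion and the short treatment of that operation.

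Section~\ref{sec:cycles} records how cycles meet. Section~\ref{sec:cover} proves the easy direction of the theorems, along the lines of~\cite{GL}. Section~\ref{sec:dual} presents labelings and duality. Section~\ref{sec:insertion} contains the insertion lemma, and Section~\ref{sec:existence} deduces existence.

\section{Intersections of monochromatic cycles}\label{sec:cycles}

We use the following standard facts about the torus. The \emph{algebraic intersection number} of two directed cycles $C,Z$ of an embedded graph is
\begin{align*}
C\cdot Z&=\#\{C\text{ leaves }Z\text{ on its right}\}-\#\{C\text{ enters }Z\text{ from its right}\}\\
&=\#\{C\text{ enters }Z\text{ from its left}\}-\#\{C\text{ leaves }Z\text{ on its left}\}.
\end{align*}
It depends only on the homotopy classes and changes sign when one cycle is reversed. It is zero if one cycle is contractible, in which case this cycle bounds a disk. Two non-contractible cycles are \emph{parallel} if they are homotopic up to reversal, and this happens exactly when $C\cdot Z=0$. In particular, disjoint non-contractible cycles are parallel.

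Suppose that (T1) holds. Then $i$-cycles exist for each $i$, and distinct $i$-cycles are disjoint. A directed cycle of $G$ or $G^\infty$ is \emph{$i$-transverse} if it traverses each of its edges along an $(i+1)$-arc or against an $(i-1)$-arc. For example, $(i+1)$-cycles and reversed $(i-1)$-cycles are $i$-transverse.

\begin{lemma}\label{lem:sides}
Assume (T1), and let $Z$ be an $i$-transverse cycle.
\begin{itemize}
\item[(i)] The $i$-arcs can leave $Z$ only on its right and enter it only from its left. Arcs of the other two colors can leave $Z$ only on its left.
\item[(ii)] If an $i$-cycle $C$ meets $Z$ and has an edge outside $Z$, then $C\cdot Z>0$.
\end{itemize}
In particular, $(j-1)$-arcs leave a $j$-cycle only on its right, and $(j+1)$-arcs only on its left.
\end{lemma}

\begin{proof}
By (T1), the cycle $Z$ reaches each of its vertices $v$ in $[e_{i-1}(v),e_i(v)]$ and departs in $[e_i(v),e_{i+1}(v)]$. So, apart from the half-edges of $Z$ itself, $e_i(v)$ is on the right of $Z$ and the whole sector $[e_{i+1}(v),e_{i-1}(v)]$ is on the left. This proves (i). In (ii), $C$ leaves $Z$ at least once, necessarily on the right, and never enters from the right.
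\end{proof}

\section{Schnyder woods in the universal cover}\label{sec:cover}

\begin{lemma}\label{lem:converse}
A toroidal graph $G$ with a Schnyder wood is an essentially 3-connected toroidal map.
\end{lemma}

\begin{proof}
Suppose that some $i$-cycle $C$ bounds a closed disk $D$, and take $D$ minimal over all colors. By Lemma~\ref{lem:sides}, for some $j\neq i$ no $j$-arc leaves $D$. So $D$ contains a $j$-cycle, which has the same edges as $C$ by minimality. Thus no edge of $C$ carries the third color. By (T2) a cycle of the third color meets $C$, and by Lemma~\ref{lem:sides}(ii) its intersection number with $C$ is nonzero. This is impossible since $C$ is contractible.

Hence $G^\infty$ has no monochromatic cycle, and the $i$-arcs followed from a vertex $v$ of $G^\infty$ form an infinite path $P_i(v)$. The three paths from $v$ share only $v$. Otherwise parts of $P_{i+1}(v)$ and $P_{i-1}(v)$ would form an $i$-transverse cycle, for some $i$. By Lemma~\ref{lem:sides}(i), the arcs of some color could not leave the disk that it bounds, and this would give a monochromatic cycle in $G^\infty$.

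A $0$-cycle $C$ of $G$ meets a $1$-cycle and a $2$-cycle. As an edge carries at most two colors, one of these, say $C'$, has an edge outside $C$. So $C'\cdot C\neq0$, and the two cycles lift to independent translations. The closed walk $C^NC'^NC^{-N}C'^{-N}$, based at a common vertex, lifts to closed walks that stay within distance $O(1)$ of the boundary of a parallelogram dilated by $N$. Therefore every bounded subset of the plane is surrounded by a closed walk of $G^\infty$ that avoids it.

Given distinct vertices $u,v,x,y$ of $G^\infty$, take such a walk $W$ around all four. One of the paths $P_i(u)$ avoids $x$ and $y$, and it meets $W$ because it is infinite. The same holds for $v$. So $u$ and $v$ are connected in $G^\infty-\{x,y\}$, and $G^\infty$ is 3-connected. Finally, the faces of the connected graph $G^\infty$ are bounded, so they are disks. No nonzero translation preserves such a face, so each one projects injectively to the torus, and $G$ is a map.
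\end{proof}

\section{Angle labelings and duality}\label{sec:dual}

In this section and the next, the universal cover of a map need not be simple. Suppose that the angles of a map are labeled by colors. The \emph{word} of an edge, read from $a$ to $b$, is the clockwise sequence $pqrs$ of the four labels around it:
\[
\begin{array}{ccc}
&p\hspace{4.5em}q&\\[-3pt]
a&\bullet\rule[0.5ex]{5.5em}{0.5pt}\bullet&b\\[-3pt]
&s\hspace{4.5em}r&
\end{array}
\]
The four \emph{steps} $p\to q$, $q\to r$, $r\to s$, $s\to p$ are counterclockwise steps around the left face, $b$, the right face and $a$, respectively.

\begin{definition}[Schnyder labeling]
A labeling of the angles is a \emph{Schnyder labeling} if:
\begin{itemize}
\item[(L1)] At each edge, three steps increase the label by $1$ and the fourth keeps it.
\item[(L2)] Each vertex and each face has at least two different labels.
\end{itemize}
\end{definition}

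A step from $i+1$ to $i-1$ is an \emph{$i$-step}. Each edge has exactly one $i$-step for each $i$. When it occurs at an end $v$ of the edge, we put on the edge an $i$-arc with tail $v$. In the picture, there is an arc from $a$ when $s\neq p$, of color $p+1$, and an arc from $b$ when $q\neq r$, of color $q-1$. So each edge gets one arc, or two opposite arcs of distinct colors.

A map $G$ and its dual $G^*$ have the same angles, and the definition is symmetric in vertices and faces. A Schnyder labeling of $G$ is thus also one of $G^*$.

\begin{lemma}\label{lem:labeling}
Let $G$ be a map with a Schnyder labeling.
\begin{itemize}
\item[(i)] Counterclockwise around each vertex and each face, the labels form three nonempty intervals, of $0$'s, $1$'s and $2$'s. In particular all degrees are at least three.
\item[(ii)] The arcs satisfy (T1), and the angles labeled $i$ at $v$ are those from $e_{i+1}(v)$ to $e_{i-1}(v)$.
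\item[(iii)] The $i$-cycles of $G$ and of $G^*$ are non-contractible and all parallel.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Around a vertex or a face, the number of increasing steps is a multiple of $3$ by (L1), and is positive by (L2). The total is $3m=3n+3f$, so each of these numbers is $3$.

(ii) The statements on outgoing arcs and on angles follow from (i). The label $i$ occurs around the edge of an $i$-arc, but not at its tail. So at its head $v$ the arc borders an angle labeled $i$, and it lies in $[e_{i+1}(v),e_{i-1}(v)]$.

(iii) We use the counting argument familiar from the correspondence between trees and matchings~\cite{KPW}. Match each edge to the vertex or face where its $i$-step occurs. By (i), this is a bijection from the edges to the vertices and faces. It matches the edges of an $i$-cycle to the vertices of that cycle. If the cycle bounded an open disk, the edges in this disk would be matched to the vertices and faces in it. But by Euler's formula the latter are one more in number. So $i$-cycles are non-contractible, in $G$ and likewise in $G^*$. An edge and its dual never both carry an $i$-arc, since they have only one $i$-step between them. Hence all these cycles are pairwise disjoint, and so parallel.
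\end{proof}

A Schnyder labeling is \emph{crossing} if cycles of different colors are not parallel. By Lemma~\ref{lem:labeling}(iii), it suffices to test one cycle of each color. We call a map \emph{good} if it has a crossing labeling. Since non-parallel cycles meet, Lemma~\ref{lem:labeling} gives the following.

\begin{lemma}\label{lem:dual}
A good map has a crossing Schnyder wood, and its dual is good.
\end{lemma}

Crossing labelings have two symmetries. One may add a constant to all labels, or one may reflect the torus and exchange the labels $0$ and $1$.

A side of a face is \emph{flat} if its two corners have the same label $i$. An edge has at most one flat side. Read counterclockwise around the face, a flat side has the word $(i,i,i+1,i-1)$, so it carries an $(i+1)$-arc forwards and an $(i-1)$-arc backwards. Each of the following changes keeps (L1) on this edge:
\begin{itemize}
\item \emph{lowering} the first corner to $i-1$, which removes the forward arc;
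\item \emph{raising} the second corner to $i+1$, which removes the backward arc.
\end{itemize}

\section{The insertion lemma}\label{sec:insertion}

A \emph{diagonal} of a face is a new edge drawn in it between two distinct non-consecutive corners. These corners may belong to the same vertex.

\begin{lemma}\label{lem:insertion}
Adding a diagonal to a good map gives a good map.
\end{lemma}

\begin{proof}
Fix a crossing labeling, called \emph{old}, and an old $i$-cycle $C_i$ for each $i$. Let the diagonal join the corners $x$ and $y$ of a face. We also write $x,y$ for the corresponding vertices. Let $F$ be the new face whose corners are $x,x^+,\dots,y^-,y$ in counterclockwise order. It has at least three corners. After naming $x,y$ suitably and shifting the labels, we may assume that either all these corners have the old label $0$, or their old labels are some $0$'s followed by some $1$'s.

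At first, both halves of the angles $x$ and $y$ inherit the old label. We then change one or two labels, always inside $F$. Words are read with $F$ on the left, so the diagonal is read from $y$ to $x$. Property (L1) must be checked on the diagonal and on the sides next to a changed label. Property (L2) will be immediate each time: both new faces have three labels, and a vertex at which a label changes is the tail of an arc.

Suppose that the $i$-arc leaving one end of the diagonal is moved onto the diagonal, and that old $i$-arcs led from this end to the other along the boundary of $F$. We call this move a \emph{shortcut}. It turns $C_i$ into a homotopic $i$-cycle.

\case{Case 1: $x$ and $y$ have label $0$.}
The sides $xx^+$ and $y^-y$ are flat, so they belong to distinct edges. Lower $x$ to $2$ and raise $y$ to $1$. The diagonal has the word $1200$, so we obtain a Schnyder labeling. The $1$-arc of $x$ and the $2$-arc of $y$ have moved onto the diagonal. Both moves are shortcuts, so the labeling is crossing.

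\case{Case 2: $x$ has label $0$ and $y$ has label $1$.}
At least one of the sides $xx^+$ and $y^-y$ is flat. By reflection we may assume that $y^-y$ is flat.

By Lemma~\ref{lem:sides}(ii), we have $C_2\cdot C_0>0>C_2\cdot C_1$. This gives the following test.
\begin{equation}\label{eq:test}
\parbox{0.85\textwidth}{\emph{A cycle that leaves $C_0$ and $C_1$ only on their right, or only on their left, is not parallel to $C_2$.}}
\end{equation}
Indeed, its intersection numbers with $C_0$ and $C_1$ are both $\geq0$ or both $\leq0$. We also note the position of the diagonal.
\begin{equation}\label{eq:diag}
\parbox{0.85\textwidth}{\emph{If $y$ is on $C_0$, the diagonal leaves $y$ on the right of $C_0$. If $x$ is on $C_1$, it leaves $x$ on the left of $C_1$.}}
\end{equation}
Indeed, at $y$ it lies between the old arcs $e_2(y)$ and $e_0(y)$, whereas $C_0$ arrives in $[e_1(y),e_2(y)]$. At $x$ it lies between $e_1(x)$ and $e_2(x)$, whereas $C_1$ arrives in $[e_2(x),e_0(x)]$.

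\medskip\noindent\emph{Labeling $A$.}
Raise $y$ to $2$. The diagonal has the word $2001$, so this is a Schnyder labeling. The only change in the arcs is that the $0$-arc of $y$ is now $y\to x$. If $A$ is crossing we are done, so assume that it is not.

Let $Z_0$ be a $0$-cycle of $A$. The cycles $C_1,C_2$ survive in $A$, so $Z_0$ is parallel to one of them, and not to $C_0$. It follows that $Z_0$ uses the arc $y\to x$. It also follows that $C_0$ does not survive in $A$, so $C_0$ passes through $y$. The cycle $Z_0$ can leave $C_0$ only by the diagonal, hence on the right by~\eqref{eq:diag}. It can leave $C_1$ only on the right, by Lemma~\ref{lem:sides} applied to $A$. So~\eqref{eq:test} shows that
\begin{equation}\label{eq:parallel}
Z_0\text{ is parallel to }C_1.
\end{equation}

The old word of the side $xx^+$ is one of $0012$, $0112$, $0120$, $0122$. In the last two cases, the flat sides from $y$ back to $x^+$ and the side $x^+x$ form a path of old $0$-arcs. Then $A$ is obtained by a shortcut and is crossing, contrary to our assumption. So the word is $0012$ or $0112$.

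\medskip\noindent\emph{Labeling $B$.}
Return to the inherited labels. Give label $2$ to $x$ and label $0$ to $x^+$. The diagonal has the word $1201$, and the side $xx^+$ has the word $2012$. If its old word was $0012$, the label of $x^+$ has not changed. If it was $0112$, then we have lowered the first corner of the next side, which is flat. That side belongs to another edge, as an edge with word $0112$ has no flat side. So $B$ is a Schnyder labeling. Its arcs are as follows:
\begin{itemize}
\item the $0$-arcs are the old ones, so $C_0$ is a $0$-cycle of $B$;
\item the $1$-arc of $x$ is now $x\to y$, and it is the only arc on the diagonal;
\item the $2$-arc of $x^+$ is $x^+\to x$, and it is the only arc on the edge $xx^+$;
\item all other arcs are unchanged.
\end{itemize}
The arc $x^+\to x$ is new only if the old word was $0112$. In that case $C_0$, which passes through $y$, follows the flat sides from $y$ back to $x^+$.

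We show that $B$ is crossing. For $j=1,2$, let $Z_j$ be a $j$-cycle of $B$. Call it \emph{new} if it uses a new arc. Otherwise it is an old $j$-cycle, parallel to $C_j$ and hence not to $C_0$. A new $Z_1$ meets $C_0$ at $y$, a new $Z_2$ meets $C_0$ at $x^+$, and the new arcs are on edges outside $C_0$. By Lemma~\ref{lem:sides}(ii), neither $Z_1$ nor $Z_2$ is parallel to $C_0$. It remains to see that $Z_1$ and $Z_2$ are not parallel.

Suppose first that $Z_2$ is old. The cycle $Z_1$ can leave $C_1$ only by the diagonal, hence on the left by~\eqref{eq:diag}. It can leave $C_0$ only on the left, by Lemma~\ref{lem:sides} applied to $B$. By~\eqref{eq:test}, $Z_1$ is not parallel to $C_2$, and so not to $Z_2$.

Suppose now that $Z_2$ is new. Put $Z=Z_0$ if $Z_1$ is old, and let $Z$ be the reverse of $Z_1$ if $Z_1$ is new. In both cases $Z$ is parallel to $Z_1$, by~\eqref{eq:parallel} in the first case. In both cases $Z$ passes through $x$ and is $2$-transverse in $B$, because $Z_0$ follows $0$-arcs except on the diagonal, where it runs against a $1$-arc. The cycle $Z_2$ reaches $x$ by the edge $x^+x$, which carries only color $2$ and so is not in $Z$. By Lemma~\ref{lem:sides}(ii), $Z_2$ is not parallel to $Z$, and so not to $Z_1$.
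\end{proof}

Below, contracting an edge does not delete any other edge.

\begin{lemma}\label{lem:split}
Let $e$ be a non-loop edge of a map $G$, with both ends of degree at least three. If $G/e$ is good, then $G$ is good.
\end{lemma}

\begin{proof}
The dual edge $e^*$ separates two distinct faces of $G^*$, each with at least three sides. So $G^*$ is obtained from $(G/e)^*$ by adding a diagonal. Apply Lemmas~\ref{lem:dual} and~\ref{lem:insertion}.
\end{proof}

\section{Existence for essentially 3-connected toroidal maps}\label{sec:existence}

A \emph{chord} of a map is a simple curve through a face, joining two points of the boundary of this polygon that do not lie on a common closed side. To \emph{add} the chord, we make its ends into vertices if necessary, and make the curve an edge.

\begin{lemma}\label{lem:chord}
Adding a chord to a good map gives a good map.
\end{lemma}

\begin{proof}
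Let $G$ be obtained from the good map $H$ by adding a chord $xy$ in a face $F$. We use induction on the number of ends of the chord that are not corners. If there is none, Lemma~\ref{lem:insertion} applies. So let $x$ be interior to a side $ab$, read with $F$ on the left, and let $e$ be the edge of this side.

\case{Case 1: $F$ is a triangle with third corner $y$, or $x$ and $y$ are the same point of the torus.}
Take a crossing labeling of $H$. We may assume that $ab$ is not flat: a triangle has no flat side, and in the second situation we can exchange $x$ and $y$. After a shift, the word of $ab$ is $01rs$ with $r\in\{1,2\}$ and $s\in\{2,0\}$. Subdivide $e$ at $x$, and give label $2$ to the new angle on the right of $ab$. In both situations $y$ is now an angle labeled $2$, and both its halves inherit this label. On the left of $ab$, give label $1$ to the angle between $xa$ and the chord, and label $0$ to the angle between the chord and $xb$.

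The edges $ax$, $xb$ and $xy$ have the words $012s$, $01r2$ and $1220$, so we have a Schnyder labeling. The edge $e$ could only carry a $1$-arc $a\to b$ or a $0$-arc $b\to a$, and these become paths through $x$ of the same color. All monochromatic cycles of $H$ survive, so $G$ is good.

\case{Case 2: $x$ and $y$ are distinct interior points of $e$.}
They have degree three in $G$. Contracting the part of $e$ between them gives a map treated in Case~1. So $G$ is good by Lemma~\ref{lem:split}.

\case{Case 3: none of the above.}
The point $y$ is not on the side $ab$. If it shared a side with $a$ and also a side with $b$, then $F$ would be a triangle with third corner $y$. So we may assume that it shares no side with $a$. Contracting the edge $ax$ of $G$ gives $H$ with a chord $ay$ added, and this map is good by induction. As $a$ and $x$ are distinct vertices of degree at least three, $G$ is good by Lemma~\ref{lem:split}.
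\end{proof}

We say that $G$ \emph{contains} a map $H$ if some subgraph of $G$, with its inherited embedding, is a subdivision of $H$. The next lemma adapts the argument of Barnette and Gr\"unbaum~\cite{BG}. It is our only use of 3-connectedness.

\begin{lemma}\label{lem:ear}
Let $G$ be an essentially 3-connected toroidal map containing a map $H$. Then either $G$ is isomorphic to $H$, or $G$ contains a map obtained by adding a chord to $H$.
\end{lemma}

\begin{proof}
Let $S$ be a subdivision of $H$ in $G$. An \emph{ear} is a path of $G^\infty$ with two distinct ends in $S^\infty$ and no other vertex or edge in $S^\infty$. Its interior lies in a face of $S^\infty$, so it projects injectively into a face of $S$.

Suppose first that some edge of $H$ is subdivided in $S$. Let $Q$ be a lift of the corresponding path, with ends $a,b$. The graph $G^\infty-\{a,b\}$ is connected. In it, take a shortest path from an inner vertex of $Q$ to a vertex of $S^\infty$ outside $Q$. This is an ear. It starts in the interior of a side and ends outside that side, so it gives a chord.

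Suppose now that no edge is subdivided, and that $S\neq G$. Some edge $uv$ of $G^\infty$ is not in $S^\infty$ but has $u$ in $S^\infty$. Since $G^\infty-u$ is connected, this edge extends to an ear. If the ear does not give a chord, then it joins the two ends of a side of its face. It then has an inner vertex, because $G^\infty$ is simple. Replacing the edge of that side by the projection of the ear gives another subdivision of $H$ in $G$, to which the previous paragraph applies.
\end{proof}

It remains to start the induction. As in~\cite{GL}, we use two small maps. The \emph{3-loops} is $B_1$ with a diagonal added. The \emph{brick} is the map with one face and two vertices of degree three. Contracting an edge of the brick gives the self-dual map $B_1$, so the dual of the brick is the 3-loops.

Both maps are good. Indeed, label the six angles of the 3-loops $0,0,1,1,2,2$ in counterclockwise order. Each loop has the word $2001$ up to a shift, and the three loops are pairwise non-parallel cycles of the three colors. The brick is then good by Lemma~\ref{lem:dual}.

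\begin{lemma}\label{lem:start}
An essentially 3-connected toroidal map $G$ that is not basic contains the 3-loops or the brick.
\end{lemma}

\begin{proof}
Delete edges separating distinct faces until one face is left. Then repeatedly delete vertices of degree one, and suppress those of degree two. The resulting map has $m=n+1$ and $2m\geq3n$, so it is the brick or $B_1$. We may thus assume that $G$ contains some $B_k$, and we take $k$ maximum. By Lemma~\ref{lem:ear}, $G$ contains $B_k$ with a chord $xy$ added in a square face.

Let $C$ be the horizontal cycle, which carries the bottom and top sides of the square. It suffices to find a path from the bottom to the top, otherwise disjoint from $C$, whose ends are distinct on the torus. Such a path and $C$ form a subdivision of the brick.

Suppose that an end of the chord is interior to a horizontal side, say $x$ on the bottom. Follow the chord to $y$, and if $y$ is not on the top, continue up the vertical side containing it. This path is as required unless $x$ and $y$ are the same point of the torus. But then $G$ would contain $B_{k+1}$.

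Otherwise $x$ and $y$ lie on opposite vertical sides. Name them so that $x$ is not on the top and $y$ is not on the bottom. If $k\geq2$, extend the chord downwards from $x$ and upwards from $y$. The ends of this path are two distinct vertices of $C$. If $k=1$, the two loops play the same role, so by the previous paragraph we may assume that $x$ and $y$ are both corners. Then $G$ contains the 3-loops.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:crossing}]
By Lemma~\ref{lem:converse}, a toroidal graph with a Schnyder wood is an essentially 3-connected toroidal map. If the wood is crossing then the map is not basic, since $B_k$ has only two parallel classes of cycles.

Conversely, let $G$ be an essentially 3-connected toroidal map. If $G$ is basic, put on each horizontal edge a $0$-arc to the right and a $2$-arc to the left, and on each loop a $1$-arc upwards. Then (T1) and (T2) hold.

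If $G$ is not basic, it contains a good map by Lemma~\ref{lem:start}. Among the good maps that it contains, let $H$ have the most edges. By Lemma~\ref{lem:chord}, $G$ contains no map obtained by adding a chord to $H$. So $G$ is isomorphic to $H$ by Lemma~\ref{lem:ear}, and it has a crossing Schnyder wood by Lemma~\ref{lem:dual}.
\end{proof}

\section{Conclusion}

The whole difficulty of (T2) lies in the choice between the labelings $A$ and $B$ of Lemma~\ref{lem:insertion}. That choice is effective: form $A$, follow each color until it closes a cycle, and switch to $B$ if two of the three cycles are parallel. The periodic orthogonal surfaces and the straight-line drawings of~\cite{GL} are built from a Schnyder wood, so their construction can start from the woods obtained here.

We have not tried to make the procedure fast. It would be interesting to know whether it can run in linear time on all essentially 3-connected toroidal maps, as the algorithm of~\cite{CFKP} does on simple triangulations.

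\end{document}
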